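\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ub}{{\overline{U}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Stillman's conjecture on products of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Stillman's conjecture from affine space to all products of
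smooth affine varieties of bounded dimension. Consider an ideal generated
by a bounded number of functions on such a product, each of which has
bounded rank with respect to every factor and is a sum of terms that
involve boundedly many factors. We show that its projective dimension has
a bound that depends neither on the factors, nor on their number, nor on
the field. This proves Stillman's conjecture for Laurent polynomial rings
and for products of classical groups. For polynomial rings it removes the
degrees from Stillman's bound: it suffices to bound the number of
generators, the number of variables in a monomial, and the number of
distinct exponents. None of these three hypotheses can be dropped. The
proof uses only the dimension theory of varieties and does not rely on the
classical case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Functions on a product}

Let $K$ be a field, let $A_1,\ldots,A_n$ be smooth $K$-algebras, and set
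\[ R:=A_1 \otimes_K \cdots \otimes_K A_n. \]
For $U \subseteq [n]:=\{1,\ldots,n\}$ we write $A_U$ for the subalgebra
$\bigotimes_{i \in U} A_i$ of $R$, and $\Ub$ for the complement of $U$.
The ring $R$ need not be graded, and we measure its elements by two numbers
that refer only to the product structure. We say that $f \in R$ has
\begin{itemize}
\item {\em width} at most $w$ if $f \in \sum_{|U| \leq w} A_U$;
\item {\em rank} at most $b$ if, for each $i \in [n]$, it lies in
$E_i \otimes A_{[n] \setminus \{i\}}$ for some subspace
$E_i \subseteq A_i$ of dimension at most $b$.
\end{itemize}
For example, pick $s$ arbitrary elements in each $A_i$. A polynomial of
degree $d$ in these $ns$ elements has width at most $d$ and rank at most
$\binom{s+d}{d}$. Our main theorem says that width and rank control
projective dimension.

\begin{thm} \label{thm:Main}
There is a computable function $C(k,w,b,e)$ of four positive integers with
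the following property. Let $K$ be any field, let $A_1,\ldots,A_n$ be any
number of smooth $K$-algebras of dimension at most $e$, and let
$f_1,\ldots,f_k \in R$ have width at most $w$ and rank at most $b$. Then
\[ \pd_R R/\langle f_1,\ldots,f_k \rangle \leq C(k,w,b,e). \]
\end{thm}

The factors may all be different, and nothing is assumed about the
equations that define them. The theorem holds because the $f_l$, after a
Frobenius twist, come from a ring of bounded dimension over which $R$ is
flat. Throughout, $p$ is the characteristic exponent of $K$, so that $p=1$
in characteristic zero.

\begin{thm} \label{thm:Small}
There is a computable function $N(k,w,b,e)$ with the following property.
In the setting of Theorem~\ref{thm:Main}, assume that $K$ is algebraically
closed and that the $A_i$ are domains. Then there exist $T \subseteq [n]$,
elements $h_1,\ldots,h_s \in R$ with $|T|+s \leq N(k,w,b,e)$, and a power
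$q$ of $p$, such that $A_T[h_1,\ldots,h_s]$ contains
$f_1^q,\ldots,f_k^q$ and $R$ is flat over $A_T[h_1,\ldots,h_s]$.
\end{thm}

\subsection*{Polynomials, tori and groups}

Stillman conjectured that the projective dimension of an ideal generated
by $k$ forms of degree at most $d$ in $K[x_1,\ldots,x_n]$ is bounded in
terms of $k$ and $d$ alone \cite{PS}. This is the case $A_i=K[x_i]$, $w=d$,
$b=d+1$ of Theorem~\ref{thm:Main}. But width and rank do not see the size
of the exponents, so more is true. For a nonempty set $\Lambda$ of positive
integers and $1 \leq w \leq \infty$, call a polynomial a
{\em $(\Lambda,w)$-polynomial} if each of its monomials involves at most $w$
variables and has all of its nonzero exponents in $\Lambda$.

\begin{thm} \label{thm:Exponents}
If $\Lambda$ and $w$ are finite, then the quotient of $K[x_1,\ldots,x_n]$ by
any $k$ $(\Lambda,w)$-polynomials has projective dimension at most
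$C(k,w,|\Lambda|+1,1)$. On the other hand, over every field and already for
$k=3$, there is no bound independent of $n$ in any of the following cases:
\begin{enumerate}
\item $w=\infty$;
\item $w \geq 3$ and $\Lambda$ is infinite;
\item $w=2$ and $\Lambda$ consists of all positive integers.
\end{enumerate}
\end{thm}

So for $w \geq 3$ a Stillman bound exists if and only if $\Lambda$ and $w$
are finite, and it then depends on $\Lambda$ only through its cardinality.

Next we replace affine space by a torus. Give the Laurent monomial
$x^\alpha$ the {\em degree} $\sum_i |\alpha_i|$, and a Laurent polynomial
the largest degree of its monomials. The two obvious reductions to
polynomial rings lose the uniformity in $n$: clearing denominators can raise
the degree to about $dn$, and presenting the torus by $x_iy_i=1$ adds $n$
generators.

\begin{thm} \label{thm:Laurent}
For all $k$ and $d$ there exists a number $D$ such that, for every field
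$K$, every $n$, and all $f_1,\ldots,f_k$ of degree at most $d$ in
$K[x_1^{\pm 1},\ldots,x_n^{\pm 1}]$, the quotient by
$\langle f_1,\ldots,f_k \rangle$ has projective dimension at most $D$, and
the syzygies of $f_1,\ldots,f_k$ are generated by syzygies whose entries
have degree at most $D$.
\end{thm}

In terms of difference equations: the compatibility conditions for $k$
constant-coefficient difference operators of range $d$ on $\ZZ^n$ are
generated in a range that does not depend on $n$. The bound on projective
dimension extends from tori to other reductive groups.

\begin{thm} \label{thm:Groups}
Let $G$ be a product of any number of split groups
$\GL_m,\SL_m,\SO_m,\Sp_m$ over $K$, of arbitrary sizes, realized by block
diagonal matrices $\gamma$. If $f_1,\ldots,f_k \in K[G]$ are polynomials of
degree at most $d$ in the entries of $\gamma$ and $\gamma^{-1}$, then the
projective dimension of $K[G]/\langle f_1,\ldots,f_k \rangle$ is bounded in
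terms of $k$ and $d$.
\end{thm}

Stillman's conjecture was first proved by Ananyan-Hochster \cite{AH}, who
placed the generators in a subalgebra generated by a short regular sequence.
Erman-Sam-Snowden \cite{ESS} gave proofs by means of limits of polynomial
rings, and the search for good explicit bounds continues; see for instance
\cite{GMM}. The question of which other rings admit such bounds has been
answered negatively for exterior algebras \cite{McC19} and twisted
commutative algebras \cite{Gan}, and has been studied for polynomial rings
with other gradings \cite{CGS}. Caviglia-Kummini \cite{CK}, following a
question of Huneke, compared projective dimension with the monomial support
of the generators instead of their degrees. To our knowledge, the question
was open for Laurent polynomial rings, and the upper bound in
Theorem~\ref{thm:Exponents} is new as well. The counterexamples in that
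theorem are due to Burch \cite{Burch} in case (1), and are adapted from
McCullough \cite{McC11} in cases (2) and (3).

From \cite{AH} we take the goal of a small subalgebra, and the scheme of
trading one generator for many simpler ones in a lexicographic induction.
The same scheme appears over finite fields in the work of Green-Tao
\cite{GT} and Kaufman-Lovett \cite{KL}, where it is driven by a lemma of
Bogdanov-Viola \cite{BV} that recovers a biased polynomial from its
derivatives. Our Lemma~\ref{lm:Stabilizer} plays the role of that lemma.
However, we use neither strength nor singular loci. We lower the width by
specializing a few factors, and the quantity that drops in the induction is
the dimension of a subgroup of a vector group. This is why no degrees are
needed, and why one argument covers all characteristics.

\subsection*{Organization}

Section~\ref{sec:Slices} contains two lemmas on specialization: the first
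turns a large fibre into an algebraic dependence, and the second turns an
algebraic dependence into a rational formula. In Section~\ref{sec:Small} we
iterate them to prove Theorems~\ref{thm:Small} and~\ref{thm:Main}.
Theorems~\ref{thm:Laurent} and~\ref{thm:Groups} are deduced in
Section~\ref{sec:Groups}, and Theorem~\ref{thm:Exponents} in
Section~\ref{sec:Examples}.

\section{Slices and differences} \label{sec:Slices}

In this section $K$ is algebraically closed and the $A_i$ are domains. We
write $X_U:=\Spec A_U$ and $X:=\Spec R$, so that $X=X_U \times X_\Ub$. These
are smooth irreducible varieties. Points are closed points, and subgroups
carry their reduced structure. An element is {\em purely inseparable} over a
field $L$ if its $q$-th power lies in $L$ for some power $q$ of $p$; in
characteristic zero this means that it lies in $L$.

For $f \in R$ and $a \in X_U$, the function
$f(a,\cdot) \in A_\Ub \subseteq R$ is called a {\em $U$-slice} of $f$. The
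difference of two $U$-slices of $f$ is a {\em $U$-difference} of $f$.

\begin{lm} \label{lm:Slices}
Let $f \in R$ and $U \subseteq [n]$, and let $f_0$ be a $U$-slice of $f$.
\begin{enumerate}
\item The $U$-slices of $f$ span a finite-dimensional space. The function
$f$ is an $A_U$-linear combination of its $U$-slices, and $f-f_0$ is an
$A_U$-linear combination of the $U$-differences of $f$.
\item If $f$ has width at most $j \geq 1$, then its $U$-slices have width at
most $j$, and its $U$-differences have width at most $j-1$.
\end{enumerate}
\end{lm}

\begin{proof}
Write $f=\sum_{\nu=1}^r \varphi_\nu \otimes \psi_\nu$ with
$\varphi_\nu \in A_U$ linearly independent and $\psi_\nu \in A_\Ub$. The
vectors $(\varphi_\nu(a))_\nu$ with $a \in X_U$ span $K^r$, so the slices
have the same span as the $\psi_\nu$. This proves the first two claims in
(1), and the third follows by applying the second to $f-f_0$.

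For (2) we may assume that $f \in A_{U'}$ with $|U'| \leq j$. Its slices lie
in $A_{U' \setminus U}$. Either $|U' \setminus U| \leq j-1$, or $U'$ is
disjoint from $U$ and all slices coincide.
\end{proof}

The sets $U$ along which we slice will come from the following lemma.

\begin{lm} \label{lm:Few}
\begin{enumerate}
\item If $W \subseteq X$ is an irreducible closed subvariety of codimension
$c$, then $W$ dominates $X_\Ub$ for some $U$ with $|U| \leq c$.
\item If $F:X \to Z$ is a dominant morphism of irreducible varieties, then
there exist a set $U$ with $|U| \leq \dim Z$ and a dense open
$O \subseteq X_\Ub$ such that $F(X_U \times \{x\})$ is dense in $Z$ for every
$x \in O$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose a Noether normalization of each $A_i$. Together these give $\dim X$
functions, which we call coordinates, such that $R$ is finite over the
algebra that they generate.

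For (1), select a transcendence basis of $K(W)$ among the coordinates. It
omits $c$ of them. Let $U$ be the set of factors to which the omitted
coordinates belong. The coordinates of $X_\Ub$ are algebraically independent
on $W$, so $W$ dominates $X_\Ub$.

For (2), extend a transcendence basis of $K(Z)$ to one of $K(X)$ using
coordinates. This omits $\dim Z$ coordinates, and we define $U$ as before.
Then $X \to Z \times X_\Ub$ is dominant, so its image contains a dense open
set $\Omega$. Take for $O$ the projection of $\Omega$ to $X_\Ub$.
\end{proof}

Let $B \subseteq R$ be a finitely generated $K$-subalgebra and let
$g \in R^m$ be a tuple. We write $c(B)$ for the least codimension in $X$ of
a nonempty fibre of $X \to \Spec B$, and $\trdeg(g/B)$ for the transcendence
degree of $\Frac B[g]$ over $\Frac B$. For $U \subseteq [n]$ we let
$S_U(B,g) \subseteq A_\Ub$ be the algebra generated by the $U$-slices of the
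elements of $B$ and the $U$-differences of the entries of $g$, and we set
\[ D_U(B,g):=A_U \otimes S_U(B,g) \subseteq R. \]
Slicing at a point is a ring homomorphism, so in this definition it suffices
to slice generators of $B$. By Lemma~\ref{lm:Slices}, the algebra $D_U(B,g)$
is finitely generated. It contains $B$, and it contains the entries of
$g-g(a,\cdot)$ for each $a \in X_U$.

\begin{lm}[From fibres to dependence] \label{lm:Fibre}
There exists a set $U$ with $|U| \leq c(B[g])$ such that
\[ \trdeg(g/D_U(B,g)) \leq c(B[g])-c(B). \]
\end{lm}

\begin{proof}
Set $c:=c(B[g])$, and let $W$ be an irreducible component of codimension $c$
of a fibre of $X \to \Spec B[g]$. Choose $U$ as in Lemma~\ref{lm:Few}(1).
With $L:=\Frac S_U(B,g)$ we have inclusions
\[ L \subseteq K(X_\Ub) \subseteq K(W). \]
Let $M \subseteq K(W)$ be the field generated by $L$ and the image of $A_U$,
and let $g_0:=g(a,\cdot)$ for some $a \in X_U$.

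We first bound $\trdeg(M/L)$ from above. Let $\fn$ be the maximal ideal of
$B$ that vanishes on $W$. Since $B \subseteq A_U \otimes L$, we can form the
$L$-algebra $Q:=(A_U \otimes L)/\langle \fn \rangle$. Its base change
$Q \otimes_L K(X_\Ub)$ is the coordinate ring of the generic fibre of
$\Spec(R/\fn R) \to X_\Ub$. As $\dim R/\fn R \leq \dim X-c(B)$, we find
$\dim Q \leq \dim X_U-c(B)$. Now $M$ is the fraction field of a quotient of
$Q$, so
\begin{equation} \label{eq:Upper}
\trdeg(M/L) \leq \dim X_U-c(B).
\end{equation}

Next, $g$ is constant on $W$ and $g-g_0$ has entries in $A_U \otimes L$.
Hence $g_0$ has entries in $M$, and $L(g_0) \subseteq M \cap K(X_\Ub)$. The
fields $M$ and $K(X_\Ub)$ generate $K(W)$, and therefore
\begin{equation} \label{eq:Lower}
\trdeg(M/L(g_0)) \geq \trdeg(K(W)/K(X_\Ub))=\dim X_U-c.
\end{equation}
Subtracting \eqref{eq:Lower} from \eqref{eq:Upper} gives
$\trdeg(L(g_0)/L) \leq c-c(B)$. This is a statement about subfields of
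$K(X_\Ub)$, so we may read it inside $K(X)$. There $\Frac D_U(B,g)$ contains
$L$ and the entries of $g-g_0$, and the lemma follows.
\end{proof}

We now regard $g$ as a morphism from $X$ to the vector group $\Ga^m$. For a
closed subgroup $H \subseteq \Ga^m$, not necessarily connected, we say that
{\em $B$ determines $g$ modulo $H$} if $u(g)$ is purely inseparable over
$\Frac B$ for every polynomial $u$ on $\Ga^m$ that is invariant under
translation by $H$. This always holds for $H=\Ga^m$, and it is preserved
when $B$ is enlarged.

\begin{lm}[From dependence to a formula] \label{lm:Stabilizer}
There exist a set $U$ with $|U| \leq \dim B[g]$ and a closed subgroup
$H \subseteq \Ga^m$ with $\dim H \leq \trdeg(g/B)$ such that $D_U(B,g)$
determines $g$ modulo $H$.
\end{lm}

\begin{proof}
Let $\pi:X \to \Spec B$ be the natural map, set $F:=(g,\pi)$, and let
$Z \subseteq \Ga^m \times \Spec B$ be the closure of the image of $F$. Thus
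$Z=\Spec B[g]$. The group $\Ga^m$ acts on $\Ga^m \times \Spec B$ by
translation in the first factor. Let $H$ be the stabilizer of $Z$. Every
nonempty fibre of $Z \to \Spec B$ contains a translate of $H$, so
$\dim H \leq \trdeg(g/B)$.

Choose $U$ and $O$ for $F$ as in Lemma~\ref{lm:Few}(2). Suppose that all
functions in $S_U(B,g)$ take the same values at two points $x,x' \in O$.
The slices of $B$ agree at $x$ and $x'$, so $\pi(a,x)=\pi(a,x')$ for all
$a \in X_U$. The differences of $g$ agree as well, so
\[ v:=g(a,x')-g(a,x) \]
does not depend on $a$. Hence translation by $v$ maps $F(X_U \times \{x\})$
onto $F(X_U \times \{x'\})$. Both sets are dense in $Z$, and we conclude
that $v \in H$.

Now let $u$ be an $H$-invariant polynomial and set $D:=D_U(B,g)$. Since
$A_U \subseteq D$, the previous paragraph shows that $u(g)$ is constant on
the fibres of $X_U \times O \to \Spec D$. So the dominant morphism
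$\Spec D[u(g)] \to \Spec D$ is injective on the image of $X_U \times O$,
which contains a dense open set. Such a morphism is generically finite of
separable degree one \cite[Theorem 5.1.6]{Springer}. Thus $u(g)$ is purely
inseparable over $\Frac D$.
\end{proof}

\section{The existence of small subalgebras} \label{sec:Small}

We keep the assumptions of Section~\ref{sec:Slices} until the proof of
Theorem~\ref{thm:Main}, and we fix $f_1,\ldots,f_k$ as in
Theorem~\ref{thm:Small}. Let $V$ be the $K$-span of all $U$-slices of the
$f_l$, for all $U \subseteq [n]$ including $U=\emptyset$. This space is
closed under slicing. Let $V_j \subseteq V$ be the subspace of elements of
width at most $j$.

Set $\beta:=kb+1$. For each $i$ there is a subspace $E_i \subseteq A_i$ of
dimension at most $\beta$ such that $1 \in E_i$ and all $f_l$ lie in
$E_i \otimes A_{[n] \setminus \{i\}}$. The intersection of these $n$ spaces
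is $E_1 \otimes \cdots \otimes E_n$. It is closed under slicing, so it
contains $V$. Consequently,
\begin{equation} \label{eq:Count}
\text{the $U$-slices of an element of $V$ span a space of dimension at most
$\beta^{|U|}$.}
\end{equation}

\begin{de}
A {\em tower} consists of a set $T \subseteq [n]$ and, for each
$j \in [w]$, a tuple $g_j \in V_j^{m_j}$ and a closed subgroup
$H_j \subseteq \Ga^{m_j}$, subject to the following conditions:
\begin{enumerate}
\item $g_w=(f_1,\ldots,f_k)$;
\item with $B_0:=A_T$ and $B_j:=B_{j-1}[g_j]$, the algebra $B_{j-1}$
determines $g_j$ modulo $H_j$ for each $j \in [w]$.
\end{enumerate}
The {\em size} of the tower is $|T|+m_1+\cdots+m_w$, and its {\em type} is
$(\dim H_w,\ldots,\dim H_1)$. Types are ordered lexicographically. We set
\[ \delta_j:=\dim X_T+\dim H_1+\cdots+\dim H_j, \]
and we call the tower {\em regular} if $c(B_j) \geq \delta_j$ for
$j=0,\ldots,w$.
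\end{de}

In a tower of size at most $N$, both $\delta_j$ and $\dim B_j$ are at most
$eN$. Define
\[ \Phi(N):=N+eN+N\beta^{eN}. \]

\begin{lm} \label{lm:Refine}
If a tower of size at most $N$ is not regular, then there exists a tower of
smaller type and of size at most $\Phi(\Phi(N))$.
\end{lm}

\begin{proof}
We first describe how to {\em expand} a tower below a level $j$ along a set
$U$. Replace $T$ by $T \cup U$. For each $i<j$, append to $g_i$ a basis for
the span of the $U$-slices of its entries. If $j>1$, also append to
$g_{j-1}$ a basis for the span of the $U$-differences of the entries of
$g_j$; if $j=1$, these differences are constants. Whenever $r$ entries have
been appended to $g_i$, replace $H_i$ by $H_i \times \Ga^r$.

By Lemma~\ref{lm:Slices}(2), the new entries of $g_i$ lie in $V_i$. The
invariants of $H_i \times \Ga^r$ are those of $H_i$, and all the algebras
$B_i$ have grown or stayed the same. So the result is again a tower. The
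pairs $(g_i,H_i)$ with $i \geq j$ are unchanged, and $B_{j-1}$ has been
replaced by $D_U(B_{j-1},g_j)$. If the size was at most $N$ and
$|U| \leq eN$, then by \eqref{eq:Count} the new size is at most $\Phi(N)$.

Now take a tower that is not regular, and let $j$ be minimal with
$c(B_j)<\delta_j$. Since $c(B_0)=\dim X_T$, we have $j \geq 1$, and
\[ c(B_j)-c(B_{j-1})<\delta_j-\delta_{j-1}=\dim H_j. \]
Apply Lemma~\ref{lm:Fibre} to $(B_{j-1},g_j)$ and expand below level $j$
along the resulting set, which has at most $c(B_j)<eN$ elements. We obtain a
tower of size at most $\Phi(N)$ in which $\trdeg(g_j/B_{j-1})<\dim H_j$.

Apply Lemma~\ref{lm:Stabilizer} to the pair $(B_{j-1},g_j)$ of this new
tower, and expand below level $j$ along the resulting set, which has at most
$e\Phi(N)$ elements. Now the size is at most $\Phi(\Phi(N))$, and $B_{j-1}$
determines $g_j$ modulo a subgroup $H$ with $\dim H<\dim H_j$. Replace $H_j$
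by $H$. Since $H_{j+1},\ldots,H_w$ have not changed, the type has dropped.
\end{proof}

Regular towers give flat maps. For a tuple $g$ we write $g^q$ for the tuple
of $q$-th powers of its entries.

\begin{prop} \label{prop:Flat}
Given a regular tower, define $C_0:=A_T$ and $C_j:=C_{j-1}[g_j^{q_j}]$,
where $q_j$ is the degree over $\Frac C_{j-1}$ of its purely inseparable
closure in $\Frac C_{j-1}[g_j]$. Then $\dim C_j=\delta_j$ and $R$ is flat
over $C_j$ for $j=0,\ldots,w$.
\end{prop}

\begin{proof}
Each $q_j$ is finite, because an algebraic subextension of a finitely
generated field extension is finite, and it is a power of $p$. The field
$\Frac B_j$ is purely inseparable over $\Frac C_j$, and the maps from $X$ to
$\Spec B_j$ and to $\Spec C_j$ have the same fibres as sets.

The claim is clear for $j=0$. Assume it for $j-1$, and abbreviate $g:=g_j$,
$q:=q_j$, $G:=\Ga^{m_j}$ and $L:=\Frac C_{j-1}$. By flatness, the image $Y$
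of $X$ in $\Spec C_{j-1}$ is open, and $X \to Y$ is faithfully flat. This has
two consequences. First, $Y$ is smooth, since regularity descends along flat
local homomorphisms \cite[Theorem 23.7]{Mat}. Second, every element of
$R \cap L$ is a regular function on $Y$. Indeed, let $x \in X$ map to
$y \in Y$, and write the element as $r/s$ with $r,s \in \mathcal{O}_{Y,y}$.
Then $r \in s\mathcal{O}_{X,x} \cap \mathcal{O}_{Y,y}=s\mathcal{O}_{Y,y}$.

Let $H:=\{v^q \mid v \in H_j\}$, a closed subgroup of $G$ with
$\dim H=\dim H_j$. The quotient $G/H$ is affine, its coordinate ring consists
of the $H$-invariant polynomials, and $G \to G/H$ is smooth of relative
dimension $\dim H$; see \cite[Section 5.5]{Springer}. Let $u$ be an
$H$-invariant polynomial, and let $\tilde u$ be obtained from $u$ by taking
$q$-th roots of the coefficients. Then $\tilde u(v)^q=u(v^q)$, so $\tilde u$
is $H_j$-invariant. By the definition of a tower, $\tilde u(g)$ is purely
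inseparable over $\Frac B_{j-1}$, and hence over $L$. By the choice of $q$,
\[ u(g^q)=\tilde u(g)^q \in R \cap L. \]
Thus the composition of $g^q:X \to G$ with $G \to G/H$ factors through a
morphism $Y \to G/H$, and we obtain a morphism
\[ X \to Y':=Y \times_{G/H} G. \]

The scheme $Y'$ is smooth over $Y$ of relative dimension $\dim H_j$, so it is
smooth over $K$ of pure dimension $\delta_j$. The fibres of $X \to Y'$ are
those of $X \to \Spec B_j$, and they have codimension at least $\delta_j$
because the tower is regular. Hence all their components have dimension
exactly $\dim X-\dim Y'$. A morphism with this property from a
Cohen-Macaulay variety to a smooth one is flat \cite[Theorem 23.1]{Mat}.

In particular, the image $Y''$ of $X$ is open in $Y'$. So $Y''$ is a reduced
locally closed subscheme of $\Spec C_{j-1} \times G$, and its closure is
$\Spec C_j$. Therefore $Y''$ is an open subscheme of $\Spec C_j$. This shows
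that $\dim C_j=\delta_j$ and that $X \to \Spec C_j$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Small}]
For $N \geq 1$ and $t \in \ZZ_{\geq 0}^w$ define
\[ M(N,t):=\max\Big(\{N\} \cup
\big\{M(N',t') \;\big|\; t' \in \{0,\ldots,N'\}^w,\ t'<t\big\}\Big),
\quad N':=\Phi(\Phi(N)). \]
The lexicographic order is a well-order and each maximum is over a finite
set. So $M$ is well defined, and it is computable from $w$, $e$ and $\beta$.
By Lemma~\ref{lm:Refine} and induction on $t$, if there is a tower of type
$t$ and size at most $N$, then there is a regular tower of size at most
$M(N,t)$.

We start from the tower with $T=\emptyset$, $g_w=(f_1,\ldots,f_k)$,
$H_w=\Ga^k$, and empty tuples at all lower levels. It follows that there is a
regular tower of size at most
\[ N(k,w,b,e):=M(k,(k,0,\ldots,0)). \]
The algebra $C_w$ of Proposition~\ref{prop:Flat} has the required
properties, with $q=q_w$.
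\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Passing to the algebraic closure of $K$ preserves the projective dimension
and the bounds on width and rank. Each $A_i$ is then a finite product of
smooth domains, and $R$ splits accordingly as a finite product of tensor
products of domains. Projecting onto one of these does not increase width or
rank. So we may assume that Theorem~\ref{thm:Small} applies. Let
$B:=A_T[h_1,\ldots,h_s]$ and $q$ be as in that theorem, and note that
$\dim B \leq eN(k,w,b,e)$.

Let $\fm$ be a maximal ideal of $R$ that contains the $f_l$, and set
$\fn:=\fm \cap B$. The map $B_\fn \to R_\fm$ is flat and local, so $B_\fn$ is
regular. Hence $B_\fn/\langle f_1^q,\ldots,f_k^q \rangle$ has a free
resolution of length at most $\dim B$, and by flatness so has
$R_\fm/\langle f_1^q,\ldots,f_k^q \rangle$.

If $q>1$, we use that the Frobenius endomorphism of a regular local ring is
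flat \cite{Kunz}. Raising all matrix entries to the $q$-th power therefore
turns a minimal free resolution of $R_\fm/\langle f_1,\ldots,f_k \rangle$
into one of $R_\fm/\langle f_1^q,\ldots,f_k^q \rangle$, so the two modules
have the same projective dimension. As $\fm$ was arbitrary, we can take
$C(k,w,b,e):=eN(k,w,b,e)$.
\end{proof}

\begin{re}
The same proof bounds the projective dimension of the cokernel of any matrix
whose entries are among $f_1,\ldots,f_k$. The recursion for $M$ is of
Ackermann type, and we make no claim to improve the known numerical bounds
for forms of bounded degree.
\end{re}

\section{Tori and classical groups} \label{sec:Groups}

A Laurent polynomial of degree at most $d$ has width at most $d$ and rank at
most $2d+1$. So Theorem~\ref{thm:Main} applies to Laurent polynomials of
bounded degree on any product of copies of $\mathbb{A}^1$ and $\Gm$.

To bound the degrees of syzygies we also need two classical facts. Given a
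bounded number of polynomials of bounded degree {\em in a bounded number of
variables}, their syzygies are generated in bounded degree \cite{Hermann,
Seidenberg}, and so are the elimination ideals of the ideal that they
generate \cite{Dube}. These bounds do not depend on the field.

\begin{proof}[Proof of Theorem~\ref{thm:Laurent}]
Only the claim about syzygies remains, and for this we may assume that $K$ is
algebraically closed. In this proof ``bounded'' means bounded in terms of $k$
and $d$. A tuple of Laurent polynomials is called bounded if its length and
the degrees of its entries are.

Let $F$ be a bounded tuple, and let $Z$ be the closure of its image in affine
space. By Lemma~\ref{lm:Few}(2), we can specialize all but a bounded number
of the variables without changing $Z$. By elimination, the ideal of $Z$ is
generated in bounded degree, and hence $\deg Z$ is bounded.

We claim that, for each subtuple $F'$ of $F$, the algebraic closure $L'$ of
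$K(F')$ in $K(F)$ has bounded degree over $K(F')$. Choose a transcendence
basis of $K(F')$ among the entries of $F'$, and extend it to a transcendence
basis $F''$ of $K(F)$ among the entries of $F$. Then $K(F',F'')$ is purely
transcendental over $K(F')$, so it is linearly disjoint from $L'$, and
\[ [L':K(F')] \leq [K(F):K(F',F'')] \leq [K(F):K(F'')] \leq \deg Z. \]

Now take the regular tower from the proof of Theorem~\ref{thm:Small}. Slicing
does not raise degrees, so the tuples $g_j$ are bounded. The algebra $C_0$ is
generated by the bounded tuple $(x_i^{\pm 1})_{i \in T}$. By the claim and
induction on $j$, the numbers $q_j$ of Proposition~\ref{prop:Flat} are
bounded and each $C_j$ is generated by a bounded tuple.

Set $q:=q_w$. We have shown that $C_w$ is a quotient of a polynomial ring in
a bounded number of variables by an ideal generated in bounded degree. The
variables map to Laurent polynomials of bounded degree, among which are
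$f_1^q,\ldots,f_k^q$. So the syzygies of $f_1^q,\ldots,f_k^q$ over $C_w$ are
generated by a set $\Sigma$ of vectors of Laurent polynomials of bounded
degree. By flatness, $\Sigma$ also generates their syzygies over $R$. If
$q=1$, we are done.

If $q>1$, then $R$ is free over its subring $R'$ of $q$-th powers, with basis
the monomials $x^\mu$ for $\mu \in \{0,\ldots,q-1\}^n$. Write each
$h \in \Sigma$ as $h=\sum_\mu x^\mu h_\mu^q$ with $h_\mu \in R^k$. Comparing
coefficients of $x^\mu$ shows that each $h_\mu$ is a syzygy of
$f_1,\ldots,f_k$. Its degree is at most that of $h$, since
$|\lfloor a/q \rfloor| \leq |a|$ for $a \in \ZZ$. Finally, let $s$ be any
syzygy of $f_1,\ldots,f_k$. Then $s^q$ is an $R$-linear combination of
$\Sigma$, and hence of the vectors $h_\mu^q$. Apply the $R'$-linear projection
$R \to R'$ onto the summand $\mu=0$ and take $q$-th roots. This expresses $s$
as an $R$-linear combination of the $h_\mu$.
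\end{proof}

For classical groups we construct smooth charts whose degree does not depend
on the size of the matrices.

\begin{lm} \label{lm:Chart}
Let $K$ be algebraically closed and let $G$ be as in
Theorem~\ref{thm:Groups}. There exist a product $P$ of copies of
$\mathbb{A}^1$ and $\Gm$ and a morphism $\varphi:P \to G$ that is smooth at
some point of $\varphi^{-1}(1)$, such that the entries of the matrices
$\varphi(z)$ and $\varphi(z)^{-1}$ are Laurent polynomials of degree at most
$12$ in $z \in P$.
\end{lm}

\begin{proof}
It suffices to treat a single factor. We begin with $\SL_m$, where we may
assume $m \geq 2$. There are at most seven subspaces $W_i \subseteq K^m$ such
that only the scalar matrices preserve all of them. For $m=2r$, take the two
summands of $K^r \oplus K^r$ and the graphs of three maps $K^r \to K^r$: the
identity, a diagonal matrix with distinct diagonal entries, and a cyclic
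permutation of the basis. A matrix that preserves these five subspaces has
the form $\diag(Y,Y)$, where $Y$ commutes with the last two maps and is
therefore scalar. For $m=2r+1$, add the lines spanned by $e_m$ and $e_1+e_m$.

Let $\fn_i$ be the space of matrices with image in $W_i$ and kernel
containing $W_i$. These matrices square to zero. Under the trace form, the
orthogonal complement of $\fn_i$ is the space of matrices that preserve
$W_i$. Hence $\sum_i \fn_i$ is the orthogonal complement of the scalars,
which is $\mathfrak{sl}_m$. So the morphism
\[ \prod_i \fn_i \to \SL_m, \qquad (Y_i)_i \mapsto \prod_i (1+Y_i) \]
has surjective differential at $0$, and is smooth there. Since
$(1+Y_i)^{-1}=1-Y_i$, the product and its inverse have degree at most $7$.
Multiplying by $\diag(t,1,\ldots,1)$ with $t \in \Gm$ gives a chart of degree
at most $8$ for $\GL_m$.

For $\SO_m$ and $\Sp_m$ set $r:=\lfloor m/2 \rfloor$. Take the cocharacter
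that has weights $1$ and $-1$ on two opposite maximal isotropic subspaces,
and weight $0$ on the remaining line if $m$ is odd. Its centralizer is
$\GL_r$, acting on the two subspaces by a matrix and its inverse transpose.
Let $N^+$ and $N^-$ be the unipotent radicals of the associated opposite
parabolic subgroups. Multiplication embeds $N^- \times \GL_r \times N^+$ as an
open subset of the group. Each $N^\pm$ is an affine space with coordinates of
nonzero weights of one sign. The entries of its elements and of their inverses
have weights of absolute value at most $2$, so they have degree at most $2$
in these coordinates. We obtain a chart of degree at most $2+8+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Groups}]
We may assume that $K$ is algebraically closed. Translations of $G$ preserve
the hypothesis on the $f_l$, so it suffices to bound the projective dimension
at the identity. Let $\varphi$ be as in Lemma~\ref{lm:Chart}, smooth at
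$z \in \varphi^{-1}(1)$. The map $\mathcal{O}_{G,1} \to \mathcal{O}_{P,z}$ is
flat and local, so it preserves projective dimension. The functions
$f_l \circ \varphi$ are Laurent polynomials of degree at most $12d$, and
Theorem~\ref{thm:Main} gives the bound $C(k,12d,24d+1,1)$.
\end{proof}

\begin{re}
If $G$ has a bounded number of factors, then $P$ has a bounded number of
factors $\Gm$. One can then clear denominators, and Lemma~\ref{lm:Chart}
reduces Theorem~\ref{thm:Groups} to \cite{AH}. It is for products with many
factors that we need Theorem~\ref{thm:Main}.
\end{re}

\section{Unbounded projective dimension} \label{sec:Examples}

In this section $K$ is any field. The next lemma is a variant of the
construction in \cite{McC11}, where the $\varphi_i$ are monomials.

\begin{lm} \label{lm:Socle}
Let $\varphi_1,\ldots,\varphi_m \in K[s,t]$ be forms that minimally generate
an ideal, let $r$ be larger than their degrees, and let $a \geq 1$. Then the
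quotient of $K[s,t,z_1,\ldots,z_m]$ by
\[ I:=\langle s^r,\ t^r,\ \varphi_1 z_1^a+\cdots+\varphi_m z_m^a \rangle \]
has projective dimension $m+2$.
\end{lm}

\begin{proof}
The ring $Q:=K[s,t]/\langle s^r,t^r \rangle$ is self-injective, and its socle
is spanned by $\sigma:=(st)^{r-1}$. By the choice of $r$, the $\varphi_i$
minimally generate an ideal $J$ of $Q$. So for each $j$ there is a $Q$-linear
map $J \to Q$ that sends $\varphi_j$ to $\sigma$ and the other $\varphi_i$ to
zero. By self-injectivity it is multiplication by some $\nu_j \in Q$.
Multiplying the third generator of $I$ by $\nu_j$ gives $\sigma z_j^a \in I$.

Moreover $\sigma s,\sigma t \in I$, while $\sigma \notin I$, as one sees by
setting all $z_j$ to zero. Hence the ideal of all variables is an associated
prime of the quotient, and the Auslander-Buchsbaum formula gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Exponents}]
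A $(\Lambda,w)$-polynomial has width at most $w$ and rank at most
$|\Lambda|+1$, so the upper bound follows from Theorem~\ref{thm:Main}.

For (1) we recall Burch's example \cite{Burch}. In
$S:=K[x_1,y_1,\ldots,x_m,y_m]$, with $m \geq 2$, set
\[ f_1:=\prod_i x_i, \qquad f_2:=\prod_i y_i, \qquad
f_3:=\sum_i \prod_{j \neq i} x_jy_j. \]
The ideal $\langle f_1,f_2 \rangle$ is the intersection of the primes
$\langle x_i,y_j \rangle$, and $f_3$ lies in such a prime if and only if
$i \neq j$. Hence
\[ J:=\langle f_1,f_2 \rangle : f_3=\bigcap_i \langle x_i,y_i \rangle
=\prod_i \langle x_i,y_i \rangle. \]
The minimal free resolution of $J$ is a tensor product of $m$ resolutions of
length one, so $\pd S/J=m+1$. The exact sequence
\[ 0 \to S/J \to S/\langle f_1,f_2 \rangle \to
S/\langle f_1,f_2,f_3 \rangle \to 0 \]
now gives $\pd S/\langle f_1,f_2,f_3 \rangle=m+2$. Choose $a \in \Lambda$ and
replace every variable by its $a$-th power. This substitution is faithfully
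flat, and it turns the $f_l$ into $(\Lambda,\infty)$-polynomials.

For (2), choose $a_1<\cdots<a_m$ in $\Lambda$ and set
$\varphi_i:=s^{a_i}t^{a_{m+1-i}}$. None of these monomials divides another.
Apply Lemma~\ref{lm:Socle} with $r,a \in \Lambda$.

For (3), by Lemma~\ref{lm:Socle} it suffices to find arbitrarily large finite
sets $\Gamma$ of positive integers such that the forms $\psi_u:=s^u-t^u$ with
$u \in \Gamma$ minimally generate an ideal. The set $\{1\}$ has this property.
If $\Gamma$ has it and $v>\max \Gamma$, then we claim that
$\Gamma':=\{v\} \cup (v+\Gamma)$ has it too. Indeed,
\[ \psi_{v+u}=s^u \psi_v+t^v \psi_u, \]
so the ideal belonging to $\Gamma'$ is generated by the $|\Gamma'|$ forms
$\psi_v$ and $t^v\psi_u$ with $u \in \Gamma$. It is enough to show that none
of these is redundant. The form $\psi_v$ is not, since it has smaller degree
than the others. Suppose that $t^v\psi_u$ is redundant. As $t$ is a
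nonzerodivisor modulo $\psi_v$, the form $\psi_u$ then lies in the ideal
generated by $\psi_v$ and the $\psi_{u'}$ with
$u' \in \Gamma \setminus \{u\}$. Since $u<v$, the generator $\psi_v$ is not
needed here. This contradicts the choice of $\Gamma$.
\end{proof}

\begin{re}
Polynomials of width one have rank at most two, so for $w=1$ there is a bound
for every $\Lambda$. The only case that Theorem~\ref{thm:Exponents} leaves
undecided is therefore $w=2$ with $\Lambda$ an infinite proper subset of the
positive integers.
\end{re}

\end{document}
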